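# Gradient Coding with Memory: The Optimal Error Floor under Adversarial Stragglers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate gradient codes withstand a $p$-fraction of adversarial stragglers by storing and processing every data point $d$ times. Their squared error decays as $1/d$, and so does the known error floor of training with them. We show that the true floor is exponentially smaller. If the master announces who straggled and the workers remember recent models, then smooth strongly convex training reaches a floor of order $p^d$, even when an adversary chooses new stragglers in every round. For fixed $p$, it does so at the accelerated rate of a system with no stragglers, and the computation overhead is $2$ instead of $d$. A matching lower bound holds for all algorithms when there are at least $d^2$ stragglers. This determines, for fixed $p$ and up to an additive constant, the storage needed for accuracy $\epsilon$: it is logarithmic in $1/\epsilon$, whereas expander codes need it to be linear. The same floor is attained for nonconvex losses. Finally, combining the method with a cyclic MDS code gives exact convergence against $s$ stragglers with constant computation overhead, instead of $s+1$.

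## I. Introduction

In synchronous distributed training a master repeatedly asks $n$ workers for gradients, and a few slow workers, called *stragglers*, can hold up every iteration. *Gradient coding* [1] lets the master proceed without any $s$ of them by assigning each data point to $d$ workers. Exact recovery of the gradient requires $d\ge s+1$, which is prohibitive when the fraction $p=s/n$ is constant.

Raviv, Tamo, Tandon and Dimakis [2] therefore proposed to recover the gradient approximately. Their expander codes have relative squared error at most $\frac{4p}{d(1-p)}$ for every set of stragglers, and they proved that the decay $1/d$ is optimal when the data is split into $n$ parts. For *random* stragglers the error can be as small as $p^d$ [3], [4], [5]. For adversarial ones the order $1/d$ has not been improved, and gradient descent is known to converge to a floor proportional to this error [5].

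These bounds concern one gradient, but the purpose of the system is a trained model. We ask how accurately, and how quickly, one can train with replication $d$ when an adversary picks $s$ stragglers in every round. One obstruction is evident: $s$ workers who crash can take about a $p^d$-fraction of the data with them. We prove that, up to constants, there is no other.

Our main result concerns smooth strongly convex losses with condition number $\kappa$. With storage overhead $d$, training reaches an error floor of order $p^d$, provided that $\kappa p^d$ is small. For fixed $p$ it comes within $\epsilon$ of this floor in $O(d+\sqrt\kappa\log\frac1\epsilon)$ rounds, and each worker does twice the work of an uncoded worker. The floor, the condition on $\kappa p^d$ and the rate are all optimal up to constants. Our second result removes the floor altogether, with nearly minimal storage and constant computation.

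| Scheme ($p$ fixed) | Storage | Computation | Relative floor |
|---|---|---|---|
| Exact codes [1], [2] | $s+1$ | $s+1$ | $0$ |
| Expander codes [2], [5] | $d$ | $d$ | $\Theta(1/d)$ |
| Theorem 2 | $d$ | $2$ | $O(p^d)$ |
| Theorem 5 | $s+O(\log n)$ | $18$ | $0$ |
| Every scheme (Theorem 3) | $d$ | unlimited | $\Omega(p^d)$ |

We depart from the scheme of [2] in three ways. The data is split into more than $n$ parts, the master appends the previous set of stragglers ($n$ bits) to its broadcast, and the workers remember recent models.

For example, let $n=3$ and $s=1$, and arrange nine data parts in a $3\times3$ grid. Worker $i$ stores row $i$ and column $i$, and processes them in alternate rounds. The adversary can suppress a third of the data in one round, but only a ninth of it in two consecutive rounds. With $d$ suitable partitions, repeating each gradient query $d$ times thus misses only a $p^d$-fraction of the data. The difficulty is to avoid this $d$-fold slowdown. The master must move on while some contributions are late and others will never arrive, and it must keep its momentum although it sees only sums.

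Section II reviews earlier work, and Section III defines the model and states the results. Section IV collects the mathematical tools, and Section V develops the training algorithm. Section VI treats approximate training and the lower bound, and Section VII treats exact training.

## II. Related Work

Worst-case approximate gradient codes have been built from expanders [2], block designs [6] and sparsified random matrices [7], and have been extended to shorter messages [8]. To our knowledge, none has error that decays faster than $1/d$ when $d\le s$. Glasgow and Wootters [5] asked for codes that do well against both random and adversarial stragglers. Their codes have error $p^{d-o(d)}$ against the former, and about $\frac{p}{2(1-p)}$ against the latter. Our results show that for training, the order $p^d$ is attainable against an adversary.

Several works use time or feedback. Ozfatura et al. [9] rotate the order of computations and track their ages, and show experimentally that this reduces bias. Su and Li [10] reduce the computation of gradient coding by encoding stale gradients. Coding across rounds is studied in [11], and feedback from the master in [12]. Without replication, the minimax floor under adversarial unavailability is of order $p$ [13]. Our lower bound uses the same kind of indistinguishability argument.

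The analysis borrows the following ideas from optimization.

- Maintaining a sum of most recent gradients is the incremental aggregated gradient method [14], [15].
- Correcting gradients relative to an anchor point comes from [16].
- Acceleration through iterate averaging and optimistic updates comes from [17], [18].
- Comparing with a virtual undelayed sequence is standard in error feedback [19].

Acceleration under bounded delays is studied in [20]. Here the delays are unbounded, and only the fraction of delayed data is controlled.

## III. Framework

Norms are Euclidean, logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The training set is split into $k$ equal parts with losses $f_1,\dots,f_k:\mathbb R^m\to\mathbb R$. We write $\operatorname{avg}_j$ for $\frac1k\sum_{j=1}^k$. The goal is to minimize $F=\operatorname{avg}_jf_j$, starting from $w_0$. Let $\Gamma(w)=F(w)-\inf F$ and $\Delta=\Gamma(w_0)$.

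A *placement*, chosen before the losses, specifies which parts each worker stores. The master stores none. The *storage overhead* is the average number of workers that store a part.

In each *round* the master broadcasts a model and the previous set of stragglers. The workers evaluate gradients of their parts at models that have been broadcast, and reply. The replies of at most $s$ workers are lost, where $1\le s<n$ and $p=s/n$. These workers may be chosen with full knowledge of the losses and the algorithm. Broadcasts are reliable, so a straggler reads them when it catches up.

The *computation overhead* is the largest number of gradients $\nabla f_j$ that a worker evaluates in a round, divided by $k/n$. For the codes of [2], both overheads equal $d$.

We measure the disagreement between the parts by
$$\sigma(w)^2=\max_{\|e\|=1}\operatorname{avg}_j\langle e,\nabla f_j(w)-\nabla F(w)\rangle^2 .$$
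This is at most the variance of the partial gradients. At a minimizer it is the squared spectral norm used in [2], up to normalization. By Cauchy–Schwarz, every $J\subseteq[k]$ with $|J|\le\eta k$ satisfies
$$\Big\|\frac1k\sum_{j\in J}\big(\nabla f_j(w)-\nabla F(w)\big)\Big\|\le\sqrt\eta\,\sigma(w).\tag{1}$$

**Definition 1.** An instance belongs to $\mathcal P(L,\mu,\zeta)$ if every $f_j$ is convex and $L$-smooth, $F$ is $\mu$-strongly convex, and $\sigma(w^*)\le\zeta$ at the minimizer $w^*$ of $F$. We write $\kappa=L/\mu\ge1$.

In the following statements $d$ is a positive integer and $C$ is an absolute constant.

**Theorem 2.** Let $k\ge dn/p^d$ be a multiple of $n$, and suppose that $\kappa p^d\le2^{-27}$. There are a placement and a deterministic algorithm with the following properties.

1. Each worker stores at most $dk/n$ parts. The computation overhead is $2$, and each reply consists of at most two vectors.
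2. For every instance in $\mathcal P(L,\mu,\zeta)$, every sequence of stragglers and every integer $t\ge0$, after at most $d+Ct\sqrt\kappa/(1-p)$ rounds the master holds a model $w_t$ with
$$\Gamma(w_t)\le2\cdot4^{-t}\Delta+32\,p^d\,\frac{\zeta^2}{\mu}.$$

The algorithm does not need to know $\zeta$ or $\Delta$.

**Theorem 3.** Let $d(d-1)\le s$. For every $k$ and every placement with storage overhead at most $d$, there is a set of $s$ workers with the following property. If these workers straggle in all rounds, then the output $w$ of any algorithm, even a randomized one with unlimited resources, satisfies:

- **A.** $\mathbb E\,\Gamma(w)\ge p^d\zeta^2/(4\mu)$ on some instance in $\mathcal P(L,\mu,\zeta)$.
- **B.** If $\kappa p^d\ge2$, then for every $\Delta$ there is an instance in $\mathcal P(L,\mu,0)$ with initial gap $\Delta$ on which $\mathbb E\,\Gamma(w)\ge\Delta$.

Let $d^*$ be the least integer storage overhead with which some $k$, placement and algorithm guarantee $\Gamma(w)\le\epsilon$ on all of $\mathcal P(L,\mu,\zeta)$, for all stragglers. The number of rounds may depend on $\Delta$.

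**Corollary 4.** Let $\Lambda=\max\{\kappa,\zeta^2/(\mu\epsilon)\}$ and $d_0=\lceil(\log\Lambda+27)/\log(1/p)\rceil$. If $s\ge d_0^2$, then
$$\frac{\log\Lambda-2}{\log(1/p)}\le d^*\le\left\lceil\frac{\log\Lambda+27}{\log(1/p)}\right\rceil .$$

**Theorem 5.** Let $d\ge2$ satisfy $p^d\le1/n$, and let $k\ge dn/p^d$ be a multiple of $n$. There are a placement in which each worker stores at most $(s+d)k/n$ parts, and a deterministic algorithm with computation overhead $18$ and at most four vectors per reply, with the following property. For every $\kappa$, every instance in $\mathcal P(L,\mu,\zeta)$, every sequence of stragglers and every $t\ge0$, after at most $d+Ct\sqrt\kappa/(1-p)$ rounds the master holds $w_t$ with $\Gamma(w_t)\le2\cdot4^{-t}\Delta$.

Both algorithms come from one notion. Consider a sequence of rounds, in each of which every part $j$ carries a vector $\delta_j$ that its holders can compute. A *delivery rule* specifies the replies and a set $D\subseteq[k]$ of *delivered* parts. The set $D$ depends only on the straggler sets so far, and the master must be able to compute $\sum_{j\in D}\delta_j$ from the replies it receives. A part outside $D$ is *missed*.

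**Definition 6.** A delivery rule satisfies the $(d,\eta)$-*Delivery Condition* if, for every sequence of stragglers and any $r$ consecutive rounds, the fraction of parts missed in all of these rounds is at most $4p^r$ when $r<d$, and at most $\eta$ when $r\ge d$. The rule has *load* $\lambda$ if each worker uses at most $\lambda k/n$ of the vectors $\delta_j$ in a round.

**Proposition 7.** Suppose that a rule of load $\lambda$ satisfies the $(d,\eta)$-Delivery Condition, and that $\kappa\eta\le2^{-25}$. Then there is an algorithm with computation overhead $2\lambda$, and replies at most twice as long as those of the rule, that on $\mathcal P(L,\mu,\zeta)$ attains
$$\Gamma(w_t)\le2\cdot4^{-t}\Delta+8\eta\zeta^2/\mu$$
within $d+Ct\sqrt\kappa/(1-p)$ rounds, for every $t\ge0$.

We prove Proposition 7 in Section V. It then remains to construct delivery rules.

## IV. Mathematical Notions

A convex $L$-smooth function $f$ satisfies [21, Thm. 2.1.5]
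$$f(x)\ge f(y)+\langle\nabla f(y),x-y\rangle+\frac1{2L}\|\nabla f(x)-\nabla f(y)\|^2.\tag{2}$$
Strong convexity of $F$ gives
$$\|w-w^*\|^2\le2\Gamma(w)/\mu.\tag{3}$$

**Lemma 8.** Let $F$ be $\mu$-strongly convex, let $\tilde F=F+\langle\xi,\cdot\rangle$, and let $\tilde\Gamma=\tilde F-\min\tilde F$. Then $\big|\sqrt{\tilde\Gamma(x)}-\sqrt{\Gamma(x)}\big|\le\|\xi\|/\sqrt{2\mu}$ for all $x$.

*Proof.* By (3), every $y$ satisfies
$$\tilde F(y)\ge\tilde F(w^*)+\langle\xi,y-w^*\rangle+\frac\mu2\|y-w^*\|^2\ge\tilde F(w^*)-\frac{\|\xi\|^2}{2\mu}.$$
Hence, using (3) again,
$$\tilde\Gamma(x)\le\Gamma(x)+\langle\xi,x-w^*\rangle+\frac{\|\xi\|^2}{2\mu}\le\Big(\sqrt{\Gamma(x)}+\frac{\|\xi\|}{\sqrt{2\mu}}\Big)^2.$$
The reverse inequality follows by exchanging $F$ and $\tilde F$. ∎

A *layer* is a map $\pi:[k]\to[n]$ that takes every value exactly $k/n$ times.

**Definition 9.** Layers $\pi_1,\dots,\pi_d$ are *hitting* if for every nonempty $I\subseteq[d]$ and all sets $S_l\subseteq[n]$, $l\in I$, of size at most $s$,
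$$|\{j:\pi_l(j)\in S_l\text{ for all }l\in I\}|\le4p^{|I|}k.$$

The coordinate maps of $[n]^d$ are an explicit example. Far fewer parts suffice.

**Lemma 10.** If $k\ge dn/p^d$ is a multiple of $n$, then $d$ independent uniformly random layers are hitting with probability at least $1-2^{-dn}$.

*Proof.* It suffices to consider sets of size exactly $s$. Fix $I$ and such sets. The sets $\pi_l^{-1}(S_l)$ are independent uniform subsets of $[k]$ of size $pk$. Thus $r$ given parts lie in all of them with probability at most $p^{r|I|}$.

Let $r$ be the least integer above $4p^{|I|}k$. The condition fails with probability at most
$$\binom krp^{r|I|}\le\Big(\frac{ekp^{|I|}}r\Big)^r\le(e/4)^{4p^dk}\le4^{-dn}.$$
There are at most $(1+\binom ns)^d\le2^{dn}$ choices of $I$ and the sets, and a union bound finishes the proof. ∎

Section VII also uses exact gradient codes.

**Theorem 11** ([1]). For all $s<n$ there is a matrix $B\in\mathbb R^{n\times n}$, with at most $s+1$ nonzero entries in each row, such that the all-ones vector lies in the span of any $n-s$ rows.

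Explicit matrices of this kind are obtained from cyclic MDS codes in [2], over $\mathbb C$ for all parameters and over $\mathbb R$ when $n-s$ is odd.

## V. Training from a Delivery Rule

Fix a rule that satisfies the $(d,\eta)$-Delivery Condition. The algorithm has two routines. Each runs its own copy of the rule with its own labels, and "consecutive" refers to the rounds of one copy.

The *label* $\tau_j$ of part $j$ is the index of the last model at which it was delivered, and it may be empty. To *query* a model $x_t$ for $r$ rounds means to run the rule $r$ times with
$$\delta_j=\nabla f_j(x_t)-\nabla f_j(x_{\tau_j}),$$
where the second term is omitted if the label is empty. After each round, the delivered parts receive the label $t$. A part therefore contributes at most once to a query, and we say that the query delivers it if one of its rounds does.

The labels are determined by the announced straggler sets, so the workers know them. Each $\delta_j$ costs at most two gradient evaluations.

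### A. Tracking the gradient

**Algorithm 1 (Tracker).** The parameter is an integer $h\ge1$. Let $E=\lceil d/h\rceil$. On call number $t=0,1,\dots$, with input $w_t$:

1. If $E$ divides $t$, erase all labels, set $v=0$, and query $w_t$ for $d$ rounds. Otherwise query $w_t$ for $h$ rounds.
2. Add $\frac1k\sum\delta_j$, summed over the delivered parts, to $v$. Return $v_t=v$.

The master cannot remove a stale gradient from $v$ while its part is inaccessible. The periodic reset does this for it.

**Lemma 12.** Suppose that every $f_j$ is $L$-smooth. The first $T$ calls take at most $d+2hT$ rounds. For every $t$ there is a set $J_t$ of at most $\eta k$ parts such that
$$\|v_t-\nabla F(w_t)\|\le\Big\|\frac1k\sum_{j\in J_t}\nabla f_j(w_t)\Big\|+4L\sum_{i=1}^tp^{hi}\|w_{t-i+1}-w_{t-i}\|.$$

*Proof.* The number of rounds is at most $hT+d\lceil T/E\rceil\le d+2hT$.

Let $J_t$ be the set of parts with an empty label after call $t$. They were missed in all $d$ rounds of the last reset, so $|J_t|\le\eta k$. By induction on the calls, $v_t=\frac1k\sum_{j\notin J_t}\nabla f_j(w_{\tau_j})$.

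For $j\notin J_t$ we have
$$\nabla f_j(w_t)-\nabla f_j(w_{\tau_j})=\sum_{i=1}^{t-\tau_j}\big(\nabla f_j(w_{t-i+1})-\nabla f_j(w_{t-i})\big).$$
The $i$-th term occurs only if $i\le E-1$ and part $j$ was missed in the last $i$ calls. These calls consist of $hi<d$ consecutive rounds, so the term occurs for at most a $4p^{hi}$-fraction of the parts. Its norm is at most $L\|w_{t-i+1}-w_{t-i}\|$. ∎

### B. An accelerated epoch

An accelerated method moves according to the sum of all past gradients. Our second routine uses a stale gradient in this sum until its part is delivered again, and then corrects the sum retroactively. Set
$$\ell=\Big\lceil\frac2{\log(1/p)}\Big\rceil,\quad H=\lceil64\kappa^{1/4}\rceil,\quad N=H^2,\quad A=16\sqrt\kappa,\quad\gamma=\frac A{256L}.$$

**Algorithm 2 (Epoch).** The input is a model $x_0$ and an estimate $y_0$ of $\nabla F(x_0)$. Set $u_0=0$, and $\tau_j=0$ for all $j$. For $t=1,\dots,N$:

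1. Let $z_t=x_0-\gamma(u_{t-1}+y_{t-1})$ and $x_t=\dfrac{(A+t-1)x_{t-1}+z_t}{A+t}$.
2. Query $x_t$ for $\ell$ rounds, and let $D_t$ be the set of delivered parts.
3. With $\tau_j$ and $\delta_j$ as they were at the start of the step, let
$$y_t=y_{t-1}+\frac1k\sum_{j\in D_t}\delta_j,\qquad u_t=u_{t-1}+y_{t-1}+\frac1k\sum_{j\in D_t}\min\{t-\tau_j,H\}\,\delta_j.$$

Return $x_N$.

The two sums in step 3 are obtained by applying the rule, in the same rounds, to $\delta_j$ and to its weighted copy. This doubles the replies and needs no further gradients.

**Lemma 13.** If $\kappa\eta\le2^{-25}$, then on every instance in $\mathcal P(L,\mu,\zeta)$,
$$\sqrt{\Gamma(x_N)}\le\frac18\sqrt{\Gamma(x_0)}+\frac{\|y_0-\nabla F(x_0)\|}{\sqrt\mu}.$$

*Proof.* Let $\xi=y_0-\nabla F(x_0)$. Adding $\langle\xi,\cdot\rangle$ to every $f_j$ makes $y_0$ exact and leaves the run of the algorithm unchanged. It also preserves convexity, smoothness and strong convexity, which are the only properties used below.

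We will show that $\Gamma(x_N)\le\Gamma(x_0)/64$ when $y_0=\nabla F(x_0)$. Two applications of Lemma 8 then give the claim, since $\frac9{8\sqrt2}<1$. So assume that $y_0=\nabla F(x_0)$.

We have $\eta N^2\le65^4\kappa\eta\le1$ and $p^\ell\le1/4$. By the Delivery Condition,
$$\text{the fraction of parts missed in }i\text{ given consecutive steps is at most }4^{1-i}+\eta.\tag{4}$$

*Step 1: blocks.* Fix a horizon $T\in[N]$. For each part $j$, cut $\{1,\dots,T\}$ into *blocks* $(a,a']$. The cut points are $0$, the steps before $T$ in which $j$ is delivered, and $T$. For $t$ in the block $(a,a']$ of part $j$, define
$$g_{j,t}=\nabla f_j(x_{a'}),\qquad\delta_{j,t}=\nabla f_j(x_{a'})-\nabla f_j(x_a),$$
$$\hat g_{j,t}=\begin{cases}\nabla f_j(x_{a'})&t>a'-H,\\ \nabla f_j(x_a)&t\le a'-H,\end{cases}\qquad\omega_{j,t}=|\{t'\in(a,t]:t'>a'-H\}|.$$
Let $g_t=\operatorname{avg}_jg_{j,t}$ and $\hat g_t=\operatorname{avg}_j\hat g_{j,t}$, and let
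$$b_t=g_t-\hat g_t,\qquad c_t=\operatorname{avg}_j\omega_{j,t}\delta_{j,t},\qquad V=\operatorname{avg}_j\sum_{\text{blocks of }j}\|\nabla f_j(x_{a'})-\nabla f_j(x_a)\|^2.$$
Thus $c_t$ is a correction that is still pending at step $t$, and $b_t$ is one that is never made.

We claim that for $t\le T$,
$$u_{t-1}+y_{t-1}=\sum_{t'\le t}\hat g_{t'}-c_t.\tag{5}$$
The left side equals $\sum_{t'\le t}y_{t'-1}$ plus the weighted corrections of the steps before $t$. For $t'\in(a,a']$, the share of part $j$ in $y_{t'-1}$ is $\nabla f_j(x_a)$. If the block ends before $t$, its correction has weight $\min\{a'-a,H\}$, which turns these shares into the vectors $\hat g_{j,t'}$. The block that contains $t$ has no correction yet, and falls short by $\omega_{j,t}\delta_{j,t}$. This proves (5).

*Step 2: convexity on each block.* Write $A_t=A+t$. By the definition of $x_t$,
$$A_{a'}x_{a'}=A_ax_a+\sum_{t\in(a,a']}z_t.$$
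Apply (2) to $f_j$ with $y=x_{a'}$, once with $x=x_a$ and weight $A_a$, and once with $x=w^*$ and weight $a'-a$. Adding the two, and dropping the quadratic term of the second, gives
$$A_{a'}f_j(x_{a'})-A_af_j(x_a)-(a'-a)f_j(w^*)\le\sum_{t\in(a,a']}\langle g_{j,t},z_t-w^*\rangle-\frac A{2L}\|\nabla f_j(x_{a'})-\nabla f_j(x_a)\|^2.$$
Sum over the blocks and average over $j$ to obtain
$$A_T\Gamma(x_T)+\frac{AV}{2L}\le A\Gamma(x_0)+\sum_{t\le T}\langle\hat g_t,z_t-w^*\rangle+\sum_{t\le T}\langle b_t,z_t-w^*\rangle.\tag{6}$$

*Step 3: the virtual sequence.* Let $\hat z_t=x_0-\gamma\sum_{t'\le t}\hat g_{t'}$. By (5), $z_t=\hat z_t+\gamma c_t$. Therefore
$$\begin{aligned}\langle\hat g_t,z_t-w^*\rangle&=\frac{\|\hat z_{t-1}-w^*\|^2-\|\hat z_t-w^*\|^2}{2\gamma}-\frac\gamma2\|\hat g_t\|^2+\gamma\langle\hat g_t,c_t\rangle\\&\le\frac{\|\hat z_{t-1}-w^*\|^2-\|\hat z_t-w^*\|^2}{2\gamma}+\frac\gamma2\|c_t\|^2.\end{aligned}$$
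Since $\|z_T-w^*\|^2\le2\|\hat z_T-w^*\|^2+2\gamma^2\|c_T\|^2$, summation gives
$$\sum_{t\le T}\langle\hat g_t,z_t-w^*\rangle\le\frac{\|x_0-w^*\|^2}{2\gamma}-\frac{\|z_T-w^*\|^2}{4\gamma}+\gamma\sum_{t\le T}\|c_t\|^2.\tag{7}$$

*Step 4: pending corrections.* We have $\omega_{j,t}\le H$. If $\omega_{j,t}\ge i+1$, then part $j$ was missed in the $i$ steps before $t$. By (4),
$$\operatorname{avg}_j\omega_{j,t}^4\le\sum_{i=0}^{H-1}\big((i+1)^4-i^4\big)(4^{1-i}+\eta)\le57+\eta H^4\le58.$$
Cauchy–Schwarz now gives
$$\|c_t\|^2\le\frac{58}k\sum_{j:\,\omega_{j,t}>0}\omega_{j,t}^{-2}\|\delta_{j,t}\|^2.$$
Within one block, $\delta_{j,t}$ is constant and the positive values of $\omega_{j,t}$ are distinct integers. Hence
$$\sum_{t\le T}\|c_t\|^2\le58\cdot\frac{\pi^2}6V\le100V.\tag{8}$$

*Step 5: abandoned corrections.* Part $j$ contributes to $b_t$ only if $t\le a'-H$, and then it contributes $\delta_{j,t}/k$. Such a part is missed in steps $t,\dots,t+H-1$. By (4), the fraction of these parts is at most $\beta=4^{1-H}+\eta$. Since $H\ge64$, we have $N^2\beta\le2$.

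Thus $\|b_t\|^2\le\beta\operatorname{avg}_j\|\delta_{j,t}\|^2$. Every block has length at most $N$, so
$$\Big(\sum_{t\le T}\|b_t\|\Big)^2\le N\sum_{t\le T}\|b_t\|^2\le N^2\beta V\le2V.$$
Let $Z=\max_{t\in[N]}\|z_t-w^*\|$, which does not depend on $T$. Then
$$\sum_{t\le T}\langle b_t,z_t-w^*\rangle\le Z\sqrt{2V}\le\frac{Z^2}{8\gamma}+4\gamma V.\tag{9}$$

*Step 6: conclusion.* Substitute (7)–(9) into (6). The terms in $V$ can be dropped, because $104\gamma\le A/(2L)$. For every $T\in[N]$ we get
$$A_T\Gamma(x_T)+\frac{\|z_T-w^*\|^2}{4\gamma}\le\Phi+\frac{Z^2}{8\gamma},\qquad\text{where }\Phi=A\Gamma(x_0)+\frac{\|x_0-w^*\|^2}{2\gamma}.$$
Choosing the $T$ that attains $Z$ shows that $Z^2/(8\gamma)\le\Phi$. Choosing $T=N$ then shows that $N\Gamma(x_N)\le2\Phi$.

By (3), $\Phi\le(A+256\kappa/A)\Gamma(x_0)=32\sqrt\kappa\,\Gamma(x_0)$. Since $N\ge4096\sqrt\kappa$, it follows that $\Gamma(x_N)\le\Gamma(x_0)/64$. ∎

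### C. Combining the two routines

*Proof of Proposition 7.* Let $h$ be the least integer with $\kappa p^h\le2^{-9}$. Given $w_t$, obtain $v_t$ from Algorithm 1, and let $w_{t+1}$ be the output of Algorithm 2 on $(w_t,v_t)$.

Computing $w_t$ takes at most $d+t(2h+N\ell)$ rounds. Since $\log(1/p)\ge1-p$, we have $2h+N\ell=O(\sqrt\kappa/(1-p))$.

Let $\rho_t=\sqrt{\Gamma(w_t)}$ and $\psi=\zeta\sqrt{\eta/\mu}$. By (1) at $w^*$ and by smoothness,
$$\Big\|\frac1k\sum_{j\in J_t}\nabla f_j(w_t)\Big\|\le\sqrt\eta\,\zeta+\eta L\|w_t-w^*\|.$$
Lemmas 12 and 13, together with (3), now give
$$\rho_{t+1}\le\frac{\rho_t}8+\psi+\sqrt2\,\kappa\Big(\eta\rho_t+4\sum_{i=1}^tp^{hi}(\rho_{t-i+1}+\rho_{t-i})\Big).$$

We show by induction that $\rho_t\le R_t$, where $R_t=2^{-t}\rho_0+2\psi$. This is clear for $t=0$. Note that $R_{t-i}\le2^iR_t$ and $\kappa p^{hi}\le2^{-9i}$. The last term above is therefore at most
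$$\sqrt2\Big(2^{-25}+8\sum_{i\ge1}2^{-8i}\Big)R_t\le\frac{R_t}8.$$
Hence $\rho_{t+1}\le R_t/4+\psi\le R_{t+1}$. Finally, $\Gamma(w_t)\le R_t^2\le2\cdot4^{-t}\Delta+8\psi^2$. ∎

## VI. Approximate Training from Hitting Layers

**Construction 14.** Let $\pi_1,\dots,\pi_d$ be hitting layers. Worker $i$ stores $\pi_l^{-1}(i)$ for every $l\in[d]$. The rounds use the layers in cyclic order. In a round that uses $\pi_l$, worker $i$ sends $\sum_{j\in\pi_l^{-1}(i)}\delta_j$, and the master adds the replies it receives. Part $j$ is delivered if worker $\pi_l(j)$ is not a straggler.

*Proof of Theorem 2.* Hitting layers exist by Lemma 10. Any $r\le d$ consecutive rounds use distinct layers. Hence at most a $4p^r$-fraction of the parts is missed in all of them, whatever the straggler sets are.

The rule therefore satisfies the $(d,4p^d)$-Delivery Condition. It has load $1$ and one vector per reply. Apply Proposition 7 with $\eta=4p^d$. ∎

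### A. Lower bound

A set of workers *hides* a part if no worker outside the set stores it.

**Lemma 15.** Suppose that a set of workers hides a fraction $\alpha>0$ of the parts and straggles in all rounds. Then the output $w$ of any algorithm has $\mathbb E\,\Gamma(w)\ge\alpha\zeta^2/(2\mu)$ on some instance in $\mathcal P(L,\mu,\zeta)$. If $\kappa\alpha\ge1$, then for every $\Delta$ it has $\mathbb E\,\Gamma(w)\ge\Delta$ on some instance in $\mathcal P(L,\mu,0)$ with initial gap $\Delta$.

*Proof.* Let $J$ be the set of hidden parts. Work in one dimension, with $w_0=0$. For each claim we give two instances that agree outside $J$, so that the output has the same distribution on both.

For the first claim, let $\theta=\pm\zeta/\sqrt\alpha$. Put $f_j(w)=\frac\mu2w^2-\theta w$ for $j\in J$, and $f_j(w)=\frac\mu2w^2$ otherwise. Then $\sigma(w)^2=\alpha(1-\alpha)\theta^2\le\zeta^2$ for all $w$, and $\Gamma(w)=\frac\mu2(w-\alpha\theta/\mu)^2$. For every $w$, the average of $\Gamma(w)$ over the two signs is at least $\alpha^2\theta^2/(2\mu)=\alpha\zeta^2/(2\mu)$.

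For the second claim, let $\theta=\pm\sqrt{2\Delta/\mu}$. Put $f_j(w)=\frac\mu{2\alpha}(w-\theta)^2$ for $j\in J$, and $f_j=0$ otherwise. These functions are $L$-smooth because $\mu/\alpha\le L$. Also $\sigma(w^*)=0$ and $\Gamma(w)=\frac\mu2(w-\theta)^2$. The average over the two signs is at least $\Delta$. ∎

**Lemma 16.** If the storage overhead is at most $d$ and $d(d-1)\le s$, then some $s$ workers hide at least a $p^d/2$-fraction of the parts.

*Proof.* A uniformly random set of $s$ workers hides a part that has $x$ holders with probability $\varphi(x)=\binom{n-x}{n-s}/\binom ns$. The differences
$$\varphi(x)-\varphi(x+1)=\binom{n-x-1}{n-s-1}\Big/\binom ns$$
are nonnegative and nonincreasing in $x$. So the piecewise linear extension of $\varphi$ is convex and nonincreasing. By Jensen's inequality, the expected hidden fraction is at least
$$\varphi(d)=\prod_{i=0}^{d-1}\frac{s-i}{n-i}\ge p^d\Big(1-\frac{d(d-1)}{2s}\Big)\ge\frac{p^d}2.$$
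Some set of $s$ workers attains the expectation. ∎

*Proof of Theorem 3 and Corollary 4.* The theorem follows from Lemmas 15 and 16.

For the corollary, $\Lambda p^{d_0}\le2^{-27}$. So Theorem 2 applies with $d=d_0$, and its floor is below $\epsilon/2$. Thus $d^*\le d_0$. Theorem 3 then applies to $d^*$, and gives $\kappa p^{d^*}<2$ and $p^{d^*}\zeta^2/(4\mu)\le\epsilon$. Hence $\Lambda p^{d^*}\le4$. ∎

The rate is also optimal for fixed $p$. If all the $f_j$ are equal, each round reveals the gradient of $F$ at one new point. For $\kappa\ge2$ and large dimension, deterministic first-order methods need $\Omega(\sqrt\kappa\log\frac1\epsilon)$ such points as $\epsilon\to0$ [22], even with no stragglers.

### B. Nonconvex losses

The tracker alone gives the optimal floor without convexity.

**Theorem 17.** Suppose that every $f_j$ is $L$-smooth, that $\sigma(w)\le\zeta$ for all $w$, that $\Delta<\infty$, and that $p^d\le1/12$. Run Algorithm 1 with $h=1$ on Construction 14, and let $w_{t+1}=w_t-\gamma v_t$ with $\gamma=(1-p)/(8L)$. Then $T$ iterations take at most $2T+d$ rounds, with one vector per reply. For every sequence of stragglers,
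$$\frac1T\sum_{t<T}\|\nabla F(w_t)\|^2\le\frac{32L\Delta}{(1-p)T}+32\,p^d\zeta^2.$$

*Proof.* Let $\eta=4p^d\le1/3$ and $\xi_t=v_t-\nabla F(w_t)$. By Lemma 12 and (1),
$$\|\xi_t\|\le\sqrt\eta\,\zeta+\eta\|\nabla F(w_t)\|+q_t,\qquad\text{where }q_t=4L\gamma\sum_{i=1}^tp^i\|v_{t-i}\|.$$
Since $4L\gamma\sum_{i\ge1}p^i\le1/2$, Young's convolution inequality gives $\sum_{t<T}q_t^2\le\frac14\sum_{t<T}\|v_t\|^2$. Therefore
$$\sum_{t<T}\|\xi_t\|^2\le4\eta\zeta^2T+\frac49\sum_{t<T}\|\nabla F(w_t)\|^2+\frac12\sum_{t<T}\|v_t\|^2.$$
Smoothness gives
$$F(w_{t+1})\le F(w_t)-\frac\gamma2\Big(\|\nabla F(w_t)\|^2+(1-L\gamma)\|v_t\|^2-\|\xi_t\|^2\Big).$$
Sum over $t<T$ and use $1-L\gamma\ge1/2$. This yields $\frac59\sum_{t<T}\|\nabla F(w_t)\|^2\le2\Delta/\gamma+4\eta\zeta^2T$, which implies the claim. ∎

On the first pair of instances in Lemma 15 we have $\|\nabla F\|^2=2\mu\Gamma$. Hence, when $d(d-1)\le s$, no algorithm can guarantee $\mathbb E\|\nabla F(w)\|^2<p^d\zeta^2/2$.

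### C. Remarks on the model

A large number of parts is necessary. Suppose that $d\le s$ and $k\ge\lfloor s/d\rfloor$. The $\lfloor s/d\rfloor$ least replicated parts have at most $s$ holders in total, as observed in [2] for $k=n$. By Lemma 15, a floor of order $p^d$ requires $k=\Omega(s/(dp^d))$. The assumption on $k$ in Theorem 2 is within a factor $O(d^2/p)$ of this.

The parameter $\zeta$ refers to the $k$ parts, and merging parts can only decrease it. Our comparisons with earlier codes are in the worst case over $\mathcal P(L,\mu,\zeta)$. The proof of Theorem 2 uses $\zeta$ only to bound the gradient of the missing set $J_t$.

A worker must remember $O(d+\sqrt\kappa)$ past models in Theorems 2 and 5, and at most $d$ in Theorem 17. We have not optimized the constants and report no experiments. We also do not determine the exact floor when $d\le s<d(d-1)$.

## VII. Exact Training from Cyclic MDS Codes

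By Lemma 15, convergence to the exact minimizer requires every part to be stored on $s+1$ workers. It does not require all of them to process it. After a few uncoded rounds so little data is outstanding that an exact code for it is cheap.

**Construction 18.** Let $d\ge2$ satisfy $p^d\le1/n$. Let $\pi_1,\dots,\pi_d$ be hitting layers, and let $B=(B_{i,i'})$ be as in Theorem 11. Worker $i$ stores $\pi_l^{-1}(i)$ for every $l<d$, and $\pi_d^{-1}(i')$ for every $i'$ with $B_{i,i'}\ne0$.

A part is *overdue* if it was missed in each of the preceding $d-1$ rounds. Parts that are not overdue are handled as in Construction 14, cycling through $\pi_1,\dots,\pi_{d-1}$.

For the overdue parts, let $G_{i'}$ be the sum of $\delta_j$ over the overdue $j$ with $\pi_d(j)=i'$. Worker $i$ sends $\sum_{i'}B_{i,i'}G_{i'}$ as a second vector. The master recovers $\sum_{i'}G_{i'}$ from any $n-s$ replies, so all overdue parts are delivered.

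*Proof of Theorem 5.* Hitting layers exist by Lemma 10. Each worker stores at most $(d-1+s+1)k/n$ parts.

A part is missed only if its worker in the current layer straggles. So for $r<d$, at most a $4p^r$-fraction of the parts is missed in $r$ consecutive rounds. No part is missed in $d$ consecutive rounds. The rule thus satisfies the $(d,0)$-Delivery Condition.

It remains to bound the load. For $l<d$, let $S_l$ be the straggler set of the last round that used $\pi_l$. Every overdue part has $\pi_l(j)\in S_l$ for all $l<d$. Worker $i$ processes such a part only if $\pi_d(j)$ lies in the support of the $i$-th row of $B$. This support has size at most $s+1$, so it is a union of two sets of size at most $s$.

By Definition 9 with $I=[d]$, the worker processes at most $8p^dk\le8k/n$ overdue parts. It also processes at most $k/n$ other parts. The load is therefore $9$, with two vectors per reply. Apply Proposition 7 with $\eta=0$. ∎

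For fixed $p$ one may take $d=O(\log n)$ and $k=O(n^2\log n)$. The storage overhead is then within an additive $O(\log n)$ of the minimum $s+1$.

## References

[1] R. Tandon, Q. Lei, A. G. Dimakis, and N. Karampatziakis, "Gradient coding: Avoiding stragglers in distributed learning," *ICML*, 2017.

[2] N. Raviv, I. Tamo, R. Tandon, and A. G. Dimakis, "Gradient coding from cyclic MDS codes and expander graphs," arXiv:1707.03858.

[3] Z. Charles, D. Papailiopoulos, and J. Ellenberg, "Approximate gradient coding via sparse random graphs," arXiv:1711.06771.

[4] S. Wang, J. Liu, and N. Shroff, "Fundamental limits of approximate gradient coding," arXiv:1901.08166.

[5] M. Glasgow and M. Wootters, "Approximate gradient coding with optimal decoding," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[6] S. Kadhe, O. O. Koyluoglu, and K. Ramchandran, "Gradient coding based on block designs for mitigating adversarial stragglers," arXiv:1904.13373.

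[7] Y. Jiang, W. Zhang, and L. Wang, "Probabilistic gradient coding via structure-preserving sparsification," arXiv:2604.10374.

[8] S. Munim and A. Ramamoorthy, "Communication-efficient approximate gradient coding," arXiv:2603.22514.

[9] E. Ozfatura, B. Buyukates, D. Gündüz, and S. Ulukus, "Age-based coded computation for bias reduction in distributed learning," arXiv:2006.01816.

[10] X. Su and J. Li, "Pipelined gradient coding," arXiv:2607.20739.

[11] M. N. Krishnan, M. Ebadi, and A. Khisti, "Sequential gradient coding for straggler mitigation," *ICLR*, 2023.

[12] A. Ramamoorthy, R. Meng, and V. S. Girimaji, "Leveraging partial stragglers within gradient coding," *NeurIPS*, 2024.

[13] L. Su, M. Xiang, J. Xu, and P. Yang, "Federated learning in the presence of adversarial client unavailability," arXiv:2305.19971.

[14] D. Blatt, A. O. Hero, and H. Gauchman, "A convergent incremental gradient method with a constant step size," *SIAM J. Optim.*, 2007.

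[15] M. Gürbüzbalaban, A. Ozdaglar, and P. Parrilo, "On the convergence rate of incremental aggregated gradient algorithms," arXiv:1506.02081.

[16] R. Johnson and T. Zhang, "Accelerating stochastic gradient descent using predictive variance reduction," *NeurIPS*, 2013.

[17] A. Cutkosky, "Anytime online-to-batch, optimism and acceleration," *ICML*, 2019.

[18] P. Joulani, A. Raj, A. György, and C. Szepesvári, "A simpler approach to accelerated optimization: Iterative averaging meets optimism," *ICML*, 2020.

[19] S. U. Stich and S. P. Karimireddy, "The error-feedback framework: SGD with delayed gradients," *J. Mach. Learn. Res.*, 2020.

[20] M. Gürbüzbalaban, M. H. Rafi, N. S. Aybat, and W. U. Bajwa, "DREAM: Delay-resistant acceleration with momentum," arXiv:2610.37444.

[21] Y. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.

[22] A. Nemirovski and D. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
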